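\documentclass[11pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{satz}{Satz}[section]
\newtheorem{theorem}[satz]{Theorem}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{defin}[satz]{Definition}

\def\zz{\mathbb{Z}}
\def\cz{\mathbb{C}}
\def\pz{\mathbb{P}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\L{\mathcal{L}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\O{\mathcal{O}}
\def\R{\mathcal{R}}
\def\T{\mathcal{T}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\X{\mathcal{X}}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\g{\mathfrak g}
\def\p{\mathfrak p}
\def\a{\mathfrak a}
\def\pr{{\rm pr}}
\def\tr{{\rm tr}}
\def\Sym{{\rm Sym}}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\LARGE \bf Complete Families of Compact Super

\vskip 0.3cm

Riemann Surfaces of Arbitrary Type}
\end{center}
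\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

{\bf Abstract:} We study compact complex supermanifolds of dimension $(1,1)$, without assuming a supersymmetry. For the types in which special divisors occur, Knevel excluded versal super families and obtained locally complete ones over small open subsets of the Teichm\"uller space. For every type we construct a complete super family over the whole Teichm\"uller space, of the least possible dimension. We also construct a super family from which every super family of that type over a contractible Stein base is a global pullback. We then show that in positive genus every holomorphic invariant of these surfaces is constant, even locally over the classical Teichm\"uller space. Finally, the super moduli stack turns out to be projected for exactly four types, all of genus $0$.

\section*{Introduction}

Teichm\"uller theory places all compact Riemann surfaces of genus $g\geq2$ in one holomorphic family over a contractible domain $\T_g\subset\cz^{3g-3}$. It thereby provides two things at once:

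\begin{itemize}
\item[(i)] a {\bf complete family}, from which all others arise locally by pullback, and which is as small as possible;
\item[(ii)] {\bf moduli}, that is, holomorphic functions which depend only on the isomorphy class of a marked surface.
\end{itemize}

This article asks how much of (i) and (ii) survives for compact super Riemann surfaces, by which we mean compact connected complex supermanifolds of dimension $(1,1)$. Such a surface is given by a compact Riemann surface $C$ of genus $g$ and a line bundle $L$ of degree $D$, and $(g,D)$ is called its type. Its odd infinitesimal deformations form the space
\[
H^1(C,L)\oplus H^1(C,TC\otimes L^*).
\]

Knevel \cite{Kn} constructed a Teichm\"uller space $V_{g,D}$ of the pairs $(C,L)$. When the dimension of the above space depends only on the type, he added odd directions to $V_{g,D}$ and obtained a versal super family. In the other types, which we call {\bf special}, he proved that no complete super family is infinitesimally universal at all points. There he constructed locally complete super families near each point of $V_{g,D}$. For $g\geq2$ the special types are, up to a duality, those with $0\leq D\leq2g-2$, and his local bases have super dimension $(4g-3,\,4g-3+D)$. We prove the following.

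\begin{itemize}
\item {\bf Complete families of least dimension} (theorem \ref{least}). For every type there is a complete super family with body of the base equal to $V_{g,D}$, such that no complete super family, over any base, has smaller dimension. For $g\geq2$ and $0\leq D\leq2g-2$ this dimension is
\[
\big(4g-3,\ 4g-3+\lfloor D/2\rfloor\big).
\]
\item {\bf Globally complete families} (theorem \ref{global}). For every type there is a super family from which every super family over a contractible Stein base is a global pullback. So the completeness statement of Knevel's versality theorem holds with no restriction on $(g,D)$. For $1\leq D\leq2g-3$ the odd dimension needed is at most $\min\{4g-4+D,\,5g-5\}$.
\item {\bf No moduli} (theorem \ref{invariants}). For $g\geq1$ every holomorphic invariant of marked compact super Riemann surfaces is constant, even if it is only defined over a small connected open subset of $\T_g$.
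\item {\bf Projections} (theorem \ref{projected}). The super moduli stack of type $(g,D)$ is projected iff $g=0$ and $D\in\{-2,-1,3,4\}$.
\end{itemize}

Thus (i) survives in every type, while (ii) fails completely. The bases of our families are split supermanifolds, but outside four types their projections cannot be made compatible with the isomorphisms between super families.

One number is left undetermined. We identify the least odd dimension of a {\it globally} complete super family with the number of generators of an explicit sheaf. We compute it for all types with $g\leq3$, and in general unless $D$ or $2-2g-D$ lies in $\{3,\dots,2g-5\}$. In that range we only have the lower bound from the first item and the upper bound from the second.

Germs of versal deformations exist for all compact complex superspaces, by Vaintrob \cite{Va} and by Flenner and Sundararaman \cite{FS}. Ott \cite{Ott} proved that the stack of supercurves of genus $g\geq2$ is algebraic, so it has a smooth atlas. These results are local on the stack and give neither a connected base of least dimension nor global pullbacks. Our construction follows Knevel's induction over the nilpotency order. The additional input is control of the generators of a Picard sheaf, through Runge approximation and the Oka principle of Forster and Ramspott \cite{FR} and Forstneri\v{c} \cite{Fo}.

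Projectedness has so far been studied for {\it supersymmetric} surfaces. Their moduli stack is not projected for $g\geq5$ by Donagi and Witten \cite{DW1}, for even spin in genus $4$ by Donagi and Noja \cite{DN}, and for all $g\geq3$ by Corr\^ea, Donagi, and Noja \cite{CDN}. It is split for $g=2$, see \cite{CDN}. The case $D=1-g$, $g\geq3$, of theorem \ref{projected} can be deduced from these results by restriction. The idea of detecting the obstruction on a compact family, through a pole along the diagonal of $C\times C$, is due to Donagi and Witten \cite{DW1,DW2}, and section \ref{secinv} adapts it. Our compact family lies in a single Jacobian variety, which is why the result is local over $\T_g$ and includes $g=1,2$. Deformations and automorphisms in genus $0$ were studied by Ott and Voronov \cite{OV}.

\section{Basic concepts} \label{basics}

In this section we fix the terminology, which follows \cite{Kn}, and recall the deformation theory we need.

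\begin{defin}
\begin{itemize}
\item[(i)] An admissible base is a complex superspace $\W$ whose reduction $W$, called its body, is a complex manifold. If $\m$ is the nilradical of $\O_\W$ we put $\W_k:=(W,\O_\W/\m^k)$. For a complex manifold $V$ we put $V^{|q}:=V\times\cz^{0|q}$.
\item[(ii)] A super family is a proper morphism $\N\to\W$ to an admissible base which has connected fibers and is locally the projection $\W\times\cz^{1|1}\to\W$. It is called ordinary if $\W=W$. Morphisms $(\Xi,\xi):\N\to\M$ of super families are always fiberwise biholomorphic, so they amount to isomorphisms $\N\simeq\xi^*\M$.
\item[(iii)] A pair over $\W$ is a family of compact Riemann surfaces $N\to\W$ with a line bundle $L$ on $N$. It defines a split super family, with structure sheaf $\bigwedge L^*$.
\end{itemize}
\end{defin}

Every ordinary family is canonically split. So a super family $\N\to\W$ restricts to a pair $(\pi:N\to W,\,L)$, and its type is the genus and the degree on the fibers of this pair. Let $\Theta$ be the relative tangent sheaf of $\N|_W$, regarded as a graded $\O_N$-module. With $T$ the relative tangent bundle of $N$ we have
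\[
0\to\O_N\to\Theta_0\to T\to0,\qquad \Theta_1=L\oplus(T\otimes L^*).
\]
In fiber coordinates $(z|\zeta)$ the two odd summands are generated by $\partial_\zeta$ and $\zeta\partial_z$.

The fibers of $\pi$ have dimension $1$. Hence $R^1\pi_*$ is right exact on coherent sheaves and, for vector bundles, commutes with every base change. We use this without further mention.

For a super family $\M\to\V$ with fibers $\X_v$ we write
\[
(d\M)_v:sT_v\V\to H^1(\X_v,\Theta)
\]
for the Kodaira--Spencer map on the Zariski tangent space. It satisfies the chain rule. If $\V$ is a supermanifold with body $V$, it comes from a sheaf homomorphism $d\M:sT\V|_V\to R^1\pi_*\Theta$.

\begin{defin} A super family $\M\to\V$ of type $(g,D)$ is called
\begin{itemize}
\item[(i)] {\bf complete} iff every super family $\N\to\W$ of this type admits, locally in $\W$, a morphism to $\M$;
\item[(ii)] {\bf locally complete at $v$} iff every isomorphism from a fiber of such an $\N$ to $\X_v$ extends, locally in $\W$, to a morphism $\N\to\M$;
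\item[(iii)] {\bf globally complete} iff every such $\N$ with $W$ contractible and Stein admits a morphism to $\M$.
\end{itemize}
\end{defin}

Property (i) is the completeness of \cite[theorem 7.4]{Kn}, and (iii) is that of \cite[theorem 5.5]{Kn}.

\begin{lemma} \label{extension}
Let $W$ be Stein, $\I\subset\m$ a coherent graded ideal with $\m\I=0$, and $\W'\subset\W$ the subspace it defines. Let $\N'\to\W'$ be a super family.
\begin{itemize}
\item[(i)] $\N'$ extends to $\W$. The isomorphy classes of extensions form a torsor under $H^0(W,\I\otimes R^1\pi_*\Theta)_0$.
\item[(ii)] The automorphisms of an extension which are the identity on $\N'$ are the maps $1+\chi$ with $\chi\in H^0(N,\pi^*\I\otimes\Theta)_0$.
\item[(iii)] Let $\M\to\V$ be a super family over a supermanifold, and let $\xi$ and $\xi+\delta$ be morphisms $\W\to\V$ which agree on $\W'$. Then the extensions $(\xi+\delta)^*\M$ and $\xi^*\M$ differ by $(d\M)\delta$.
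\end{itemize}
\end{lemma}

{\it Proof:} Locally on $N$ extensions exist and are isomorphic, and their automorphisms form the coherent sheaf $\mathcal A:=(\pi^*\I\otimes\Theta)_0$. This gives (ii). It also shows that the obstruction to glueing lies in $H^2(N,\mathcal A)$ and that, if it vanishes, the extensions form a torsor under $H^1(N,\mathcal A)$. Now $R^2\pi_*\mathcal A=0$ and $R^1\pi_*\mathcal A=(\I\otimes R^1\pi_*\Theta)_0$. So (i) follows from the Leray spectral sequence and Cartan's theorem B. Statement (iii) is the Taylor expansion of the transition morphisms of $\M$. $\Box$

\section{Ordinary families} \label{ordinary}

In this section we count the global sections needed to generate the sheaf of odd deformations.

Put $V_{g,D}:=\T_g\times\cz^g$ if $g\neq1$ or $D=0$, and $V_{1,D}:=\T_1$ if $D\neq0$. These are contractible Stein domains. By \cite[section 3, in particular theorem 3.4]{Kn} there is an ordinary family $\M_{g,D}\to V_{g,D}$, with line bundle $L_{g,D}$ and fibers $\X_v$, which has the following properties.

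\begin{itemize}
\item[(a)] Every ordinary family of type $(g,D)$ over a contractible Stein manifold admits a morphism to $\M_{g,D}$. It can be chosen to extend any given isomorphism of one fiber with some $\X_v$.
\item[(b)] $(d\M_{g,D})_v:T_vV_{g,D}\to H^1(\X_v,\Theta_0)$ is an isomorphism for all $v$.
\item[(c)] If $g\neq1$ or $D=0$, then $V_{g,D}$ is the universal cover of the relative Picard variety of degree $D$ over $\T_g$, and the deck transformations lift to automorphisms of $\M_{g,D}$.
\end{itemize}

In (c), for $g\geq1$, we use normalized abelian differentials. Then one deck transformation $\tau$ adds $1$ to the first coordinate $b_1$ of $\cz^g$.

Define the coherent sheaves
\[
\F:=R^1\pi_*\Theta_1\ \text{ on }V_{g,D},\qquad \F_d:=R^1\pi_*L_{g,d}\ \text{ on }V_{g,d}.
\]
By (a), $\F$ is the direct sum of $\F_D$ and a pullback of $\F_{2-2g-D}$. We call a degree $d$ special iff $0\leq d\leq2g-2$. The type $(g,D)$ is special iff $D$ or $2-2g-D$ is. For non-special $d$ the sheaf $\F_d$ is locally free, hence free by Grauert's Oka principle.

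By the theorems of Riemann--Roch and Clifford, the largest fiber dimension of $\F_d$ is
\[
m(d):=\max\{\,g-1-d,\ g-\lceil d/2\rceil,\ 0\,\}.
\]
For special $d$ and $g\geq2$ it is attained by $\lfloor d/2\rfloor$ times a hyperelliptic pencil, plus a point if $d$ is odd. Both of the degrees $D$ and $2-2g-D$ are special only for the type $(1,0)$, and there the trivial bundle attains both maxima. So the largest fiber dimension of $\F$ is
\[
q_{g,D}:=m(D)+m(2-2g-D).
\]
Finally put $n(d):=\min\{g-1,\,2g-2-d\}$ if $1\leq d\leq2g-3$, and $n(d):=m(d)$ otherwise. Then $n(d)=m(d)$ unless $3\leq d\leq2g-5$. For a coherent sheaf $\G$ let $\mu(\G)$ be the least number of global sections which generate it.

\begin{prop}[Generators of $\F$] \label{generators}
\begin{itemize}
\item[(i)] There is a homomorphism $\kappa:\O^{\oplus q_{g,D}}\to\F$ such that every compact super Riemann surface of type $(g,D)$ is isomorphic to some $\X_v$ with $\kappa$ surjective at $v$.
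\item[(ii)] $q_{g,D}\leq\mu(\F)\leq n(D)+n(2-2g-D)$.
\end{itemize}
\end{prop}

For the proof we need

\begin{lemma} \label{oka}
Let $\G$ be a coherent sheaf of bounded fiber dimension on a Stein manifold $V$. Then $\mu(\G)<\infty$. If $p:V'\to V$ is a holomorphic map of Stein manifolds which has a continuous section, then $\mu(p^*\G)=\mu(\G)$.
\end{lemma}

{\it Proof:} The values of a global section can be prescribed on a discrete set. So, given finitely many sections, finitely many more lower the dimension of the analytic set where they fail to generate. This yields a surjection $\rho:\O^{\oplus Q}\to\G$. For a given $q$ consider the open set
\begin{equation} \label{Z}
Z:=\{(v,A)\in V\times\cz^{Q\times q}\ |\ \rho(v)A:\cz^q\to\G(v)\text{ is surjective}\}.
\end{equation}
By Nakayama's lemma a holomorphic section of $Z\to V$ gives $q$ generators of $\G$.

Suppose $p^*\G$ has $q$ generators. Lifting them to $\O_{V'}^{\oplus Q}$ gives a map $V'\to Z$ over $V$, hence a continuous section of $Z$. Stratify $V$ by submanifolds on which the fiber dimension $k$ of $\G$ is constant. Over such a stratum $Z$ is a holomorphic fiber bundle. Its fiber is the product of $\cz^{(Q-k)q}$ with the space of $k\times q$ matrices of rank $k$, which is complex homogeneous.

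By \cite[theorem 1.4]{Fo}, every continuous section of a stratified holomorphic fiber bundle with complex homogeneous fibers over a Stein manifold is homotopic to a holomorphic one. So $\mu(\G)\leq q$. The inequality $\mu(p^*\G)\leq\mu(\G)$ is clear. $\Box$ \\

{\it Proof of proposition \ref{generators}:} For non-special types $\F$ is free and both statements are clear. So let the type be special, and write $V:=V_{g,D}=\T_g\times\cz^g$.

(i) Form $Z$ as in (\ref{Z}) with $\G:=\F$ and $q:=q_{g,D}$. Call a holomorphic map $A:V\to\cz^{Q\times q}$ good on a set $K$ iff its graph over $K$ lies in $Z$. Every point has a neighbourhood on which some constant map is good. So $V$ is a countable union of compact sets $K_\nu$ on each of which some map is good. Since $\tau^*\F\simeq\F$, the same holds for every $\tau^jK_\nu$.

Let $\mathcal U_\nu$ be the set of maps which are good on $\tau^jK_\nu$ for at least one $j\in\zz$. It is open in the Fr\'echet space $\O(V)^{Q\times q}$.

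It is also dense. Let $A$ be any map and $K\subset V$ compact. Choose $j$ so large that $b_1(K)$ and $b_1(\tau^jK_\nu)$ lie in disjoint closed discs, and choose $B$ good on $\tau^jK_\nu$. By Runge's theorem there is a polynomial $h$ arbitrarily close to $0$ on the first disc and to $1$ on the second. Then $A+h(b_1)(B-A)$ is close to $A$ on $K$ and good on $\tau^jK_\nu$.

By Baire's theorem there is an $A\in\bigcap_\nu\mathcal U_\nu$. Then $\kappa:=\rho A$ is surjective at some point of every $\tau$-orbit, and (a) and (c) give the claim.

(ii) The lower bound is clear. Writing $\mu_d:=\mu(\F_d)$, it suffices to prove $\mu_d\leq n(d)$ for special $d$.

For $g=1$ the family of curves has a holomorphic section, with image $\Delta$ say. The line bundle $R^1\pi_*L_{1,0}(-\Delta)$ is trivial and surjects onto $\F_0$. So $\mu_0\leq1$.

Let $g\geq2$. Let $V'$ be the universal cover of the total space of the family of curves over $V_{g,d}$. By \cite{Be} it is the product of $\cz^g$ with the Teichm\"uller space of once punctured surfaces, so it is contractible and Stein. The projection $p:V'\to V_{g,d}$ is a topological disc bundle over a contractible space. Hence lemma \ref{oka} applies to it.

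Over $V'$ the family of curves has a tautological section with image $\Delta$. Write $L$ for the pullback of $L_{g,d}$. We have exact sequences
\[
R^1\pi_*L(-\Delta)\to p^*\F_d\to0,\qquad
\pi_*\big(L(\Delta)|_\Delta\big)\to p^*\F_d\to R^1\pi_*L(\Delta)\to0 .
\]
By (a), $R^1\pi_*L(\pm\Delta)$ is generated by $\mu_{d\pm1}$ sections. The sheaf $\pi_*(L(\Delta)|_\Delta)$ is a trivial line bundle. So lemma \ref{oka} gives
\[
\mu_d\leq\mu_{d-1},\qquad \mu_d\leq\mu_{d+1}+1 .
\]
From $\mu_{-1}=g$ and $\mu_{2g-1}=0$ we get $\mu_0\leq g$ and $\mu_{2g-2}\leq1$. It remains to show $\mu_{2g-3}\leq1$ and $\mu_1\leq g-1$.

For $d=2g-3$ resp. $d=1$ let $Y\subset V_{g,d}$ be the locus of the bundles $K_C(-x)$ resp. $\O(x)$, $x\in C$. It is a closed submanifold, and a bundle over $\T_g$ whose fiber is the maximal abelian cover of $C$. So $Y$ is Stein and homotopy equivalent to a non-compact surface. Hence $H^2(Y,\zz)=0$, and all holomorphic line bundles on $Y$ are trivial. The same holds for the disc bundle $p^{-1}Y$.

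The sheaf $\F_{2g-3}$ has support $Y$ and restricts to a line bundle on $Y$. A nowhere vanishing section of this line bundle lifts to a generator of $\F_{2g-3}$. So $\mu_{2g-3}\leq1$.

For $d=1$, $p^*\F_1$ is the cokernel of the connecting homomorphism
\[
\phi:E^0:=\pi_*(L|_{2\Delta})\longrightarrow E^1:=R^1\pi_*L(-2\Delta)
\]
between vector bundles of ranks $2$ and $g$. Its kernel at a point is $H^0(C,L)$. So these kernels vanish off $p^{-1}Y$ and form a trivial line bundle on $p^{-1}Y$. By Cartan's theorem B there is a homomorphism $\ell:E^0\to\O$ which is non-zero on all of them. Then $(\phi,\ell):E^0\to E^1\oplus\O$ is injective at every point. Its cokernel is a vector bundle of rank $g-1$, necessarily trivial, and it surjects onto $p^*\F_1$. Lemma \ref{oka} gives $\mu_1\leq g-1$. $\Box$

\section{Super families} \label{super}

In this section we turn sections of $\F$ into odd parameters. The type $(g,D)$ is arbitrary and $V:=V_{g,D}$.

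\begin{prop} \label{lifting}
\begin{itemize}
\item[(i)] For every homomorphism $\kappa:\O_V^{\oplus q}\to\F$ there is a super family $\widetilde\M\to V^{|q}$ which extends $\M_{g,D}$ and such that $\kappa$ is the odd part of $d\widetilde\M$.
\item[(ii)] Let $\Omega\subset V$ be open. Let $\widetilde\M\to\Omega^{|q}$ extend $\M_{g,D}|_\Omega$, and assume that the odd part of $d\widetilde\M$ is surjective. Then for every super family $\N\to\W$ with $W$ Stein and every $k\geq1$, each morphism $\N|_{\W_k}\to\widetilde\M$ extends to $\N$. In particular $\widetilde\M$ is locally complete at every point of $\Omega$.
\end{itemize}
\end{prop}

{\it Proof:} (i) For the base $V^{|q}$ we have
\[
H^0(V,\m/\m^2\otimes R^1\pi_*\Theta)_0={\rm Hom}(\O_V^{\oplus q},\F).
\]
Over $(V^{|q})_2$ take the extension of $\M_{g,D}$ which differs from the product extension by $\kappa$. Extend it successively to $(V^{|q})_k$, $k\leq q+1$, by lemma \ref{extension} (i).

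(ii) Since $\m$ is locally nilpotent, it suffices to pass from $\W_k$ to $\W_{k+1}$. Put $\I:=\m^k/\m^{k+1}$. Let $\sigma:\W_k\to\Omega^{|q}$ be the given morphism of bases and $\varphi$ its body. As $H^1(W,\I)=0$, the coordinate functions of $\sigma$ lift, and they define $\xi:\W_{k+1}\to\Omega^{|q}$.

Now $\N|_{\W_{k+1}}$ and $\xi^*\widetilde\M$ are two extensions of $\N|_{\W_k}$. They differ by an even section of $\I\otimes\varphi^*R^1\pi_*\Theta$. By (b) and the hypothesis, $d\widetilde\M$ is surjective. So by Cartan's theorem B this section equals $(d\widetilde\M)\delta$ for an even section $\delta$ of $\I\otimes\varphi^*sT\,\Omega^{|q}$. By lemma \ref{extension} (iii) the extensions $\N|_{\W_{k+1}}$ and $(\xi+\delta)^*\widetilde\M$ are isomorphic, as required.

For local completeness, apply (a) on a small ball in $W$ and then take $k=1$. $\Box$

\begin{theorem}[Complete super families of least dimension] \label{least}
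\begin{itemize}
\item[(i)] {\bf Completeness:} There is a complete super family over $V_{g,D}^{|q_{g,D}}$ which extends $\M_{g,D}$. It is locally complete at all points outside a nowhere dense analytic subset of $V_{g,D}$.
\item[(ii)] {\bf Minimality:} Let $\M\to\V$ be a complete super family of type $(g,D)$ over any admissible base. Then at some point the Zariski tangent space of $\V$ has even dimension at least $\dim V_{g,D}$ and odd dimension at least $q_{g,D}$.
\end{itemize}
For $g\geq2$ and $0\leq D\leq2g-2$ we have $q_{g,D}=4g-3+\lfloor D/2\rfloor$.
\end{theorem}

{\it Proof:} (i) Apply proposition \ref{lifting} (i) to the homomorphism $\kappa$ of proposition \ref{generators} (i). Let $\Omega$ be the set where $\kappa$ is surjective. It is non-empty, and its complement is the support of a coherent sheaf. By proposition \ref{lifting} (ii) the super family is locally complete on $\Omega$. Every surface of type $(g,D)$ occurs as a fiber over $\Omega$, so the super family is complete.

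(ii) Let $\widetilde\M$ be the super family from (i). Choose $v\in\Omega$ with $\dim\F(v)=q_{g,D}$. Near $v$ there is a morphism $(\Xi,\xi):\widetilde\M\to\M$. By the chain rule the surjection $(d\widetilde\M)_v$ factors through $sT_{\xi(v)}\V$. Its target has super dimension $(\dim V_{g,D},q_{g,D})$.

Finally, for $g\geq2$ and special $D$ we have $m(D)=g-\lceil D/2\rceil$ and $m(2-2g-D)=3g-3+D$. $\Box$

\begin{theorem}[Globally complete super families] \label{global}
Put $\mu:=\mu(\F)$.
\begin{itemize}
\item[(i)] {\bf Global completeness:} There is a globally complete super family $\widetilde\M_{g,D}\to V_{g,D}^{|\mu}$ which extends $\M_{g,D}$. More precisely, let $\N\to\W$ be of type $(g,D)$ with $W$ contractible and Stein. Then every isomorphism from a fiber of $\N$ to any $\X_v$ extends to a morphism $\N\to\widetilde\M_{g,D}$.
\item[(ii)] {\bf Minimality:} No supermanifold of odd dimension less than $\mu$ carries a globally complete super family of type $(g,D)$.
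\item[(iii)] $\mu=q_{g,D}$ unless $D$ or $2-2g-D$ lies in $\{3,\dots,2g-5\}$. If $3\leq D\leq2g-5$, then for the types $(g,D)$ and $(g,2-2g-D)$
\[
4g-3+\lfloor D/2\rfloor\ \leq\ \mu\ \leq\ \min\{4g-4+D,\ 5g-5\}.
\]
\end{itemize}
\end{theorem}

{\it Proof:} (i) Apply proposition \ref{lifting} (i) to a surjection $\kappa:\O_V^{\oplus\mu}\to\F$. By (a) the given isomorphism extends to $\N|_W$, and by proposition \ref{lifting} (ii) to $\N$.

(ii) Let $\M\to\V$ be globally complete, with $\V$ a supermanifold of odd dimension $q$. As $V$ is contractible and Stein, there is a morphism $\widetilde\M_{g,D}\to\M$. Let $\varphi$ be the body of its base map. By the chain rule $\kappa$ factors through the odd part of $\varphi^*sT\V$. This is a vector bundle of rank $q$ on $V$, hence trivial. So $\F$ has $q$ generators.

(iii) This is proposition \ref{generators} (ii). $\Box$

\section{Invariants} \label{secinv}

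In this section we show that the moduli of the body do not extend to super families. {\bf Throughout this section $g\geq1$}, and $U\subset\T_g$ is open and connected.

A marking of a super family is a Teichm\"uller marking of its underlying family of Riemann surfaces. We say that a marked super family $\N\to\W$ lies over $U$ iff the classifying map $W\to\T_g$ has its image in $U$. The family $\M_{g,D}$ is marked, and every marked surface of type $(g,D)$ is isomorphic to one of its fibers. This follows from (c) or, for $g=1$ and $D\neq0$, from the transitivity of translations on the line bundles of degree $D$.

\begin{defin}
An invariant over $U$ assigns to every marked super family $\N\to\W$ of type $(g,D)$ lying over $U$ a function $F(\N)\in\O(\W)$. We require $F(\N)=\xi^*F(\M)$ for every morphism $(\Xi,\xi):\N\to\M$ which preserves the markings.
\end{defin}

\begin{theorem}[Non-existence of moduli] \label{invariants}
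For $g\geq1$ and every $D$, every invariant over $U$ is a constant.
\end{theorem}

For the proof we need an odd version of Schiffer variation. Let $(N,L)$ be a pair over a complex manifold $B$, and let $x_1,\dots,x_k,y_1,\dots,y_l$ be disjoint sections of $N$. Near each of them choose a fiber coordinate $z$ vanishing on it and a frame $\zeta$ of $L^*$.

We define a super family $\R\to B^{|k+l}$, with odd parameters $\vartheta_i$ and $\eta_j$, by modifying the product of the split family with $\cz^{0|k+l}$. Away from the sections nothing is changed. Near $x_i$ resp. $y_j$ we replace the structure sheaf by its image under
\[
1+\vartheta_i\,z^{-1}\partial_\zeta\qquad\text{resp.}\qquad 1+\eta_j\,z^{-1}\zeta\partial_z .
\]
Since $\vartheta_i^2=\eta_j^2=0$, only the polar parts of these vector fields matter. So $\vartheta_i$ is a linear coordinate on the fiber of $L$ at $x_i$, and $\eta_j$ on the fiber of $L^*$ at $y_j$, once the coordinates $z$ are fixed. The odd part of $d\R$ is given by the classes of the polar parts. It is surjective as soon as
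\begin{equation} \label{large}
D+k\geq2g-1,\qquad 2-2g-D+l\geq2g-1 .
\end{equation}

On a single curve $C$ we call the points {\bf generic} iff the divisor $\sum_{j\in J}y_j-\sum_{i\in I}x_i$ is not principal whenever $|I|=|J|>0$. As $g\geq1$, this holds on a dense open set of points. It is also an open condition in families, and it is automatic for $l=1$.

\begin{lemma} \label{jacobian}
Let $F$ be an invariant over $U$. There is an $f\in\O(U)$ with the following property. If $\R\to\cz^{0|k+l}$ is obtained from a single pair $(C,L)$ with $C\in U$ and from generic points, then $F(\R)=f(C)$.
\end{lemma}

{\it Proof:} Write $F(\R)=\sum_{I,J}\phi_{IJ}\,\vartheta_I\eta_J$. Multiplication by $a\in\cz^\times$ in $L$ is an automorphism of $\R$ which multiplies the $\vartheta_i$ by $a$ and the $\eta_j$ by $a^{-1}$. So $\phi_{IJ}=0$ unless $|I|=|J|$.

Now keep $C$, the points and the coordinates $z$ fixed, and let $L$ move. Choose $p_0\in C$. On $C\times B$, with $B:=C$, consider
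\[
\L:=\pr_1^*L(-p_0)\otimes\O(\text{diagonal}).
\]
Its restriction to $C\times\{p\}$ is $L(p-p_0)$, and its restriction to $\{x\}\times B$ is isomorphic to $\O_C(x)$. We can perform the construction locally on $B$. By invariance, the coefficients $\phi_{IJ}$ then glue to a holomorphic section of
\[
\bigotimes_{i\in I}\L^*|_{\{x_i\}\times B}\otimes\bigotimes_{j\in J}\L|_{\{y_j\}\times B}\ \simeq\ \O_C\Big(\sum_{j\in J}y_j-\sum_{i\in I}x_i\Big).
\]
If $|I|=|J|>0$ this bundle is non-trivial of degree $0$, so the section vanishes. Evaluating at $p_0$ gives $F(\R)=\phi_{\emptyset\emptyset}=F(C,L)$.

For $I=J=\emptyset$ the section is a constant. So $F(C,L)=F(C,L(p-p_0))$ for all $p$ and $p_0$, and $F(C,L)=:f(C)$ does not depend on $L$. Finally $f$ is holomorphic, because its pullback to $V_{g,D}$ is the value of $F$ on the part of $\M_{g,D}$ over $U$. $\Box$ \\

{\it Proof of theorem \ref{invariants}:}

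{\it Step I: $f$ is constant.} Fix $(C,L)$ with $C\in U$, and a point $y\in C$. Choose distinct points $x_1,\dots,x_k\neq y$ with $D+k\geq2g$. Then $L$ has a meromorphic section $s$ with at most simple poles at the $x_i$, no other poles, and $s(y)\neq0$. With odd parameters $\vartheta,\eta$ put
\[
A:=\vartheta\,s\,\partial_\zeta\ \text{ on }C\setminus\{x_1,\dots,x_k\},\qquad
B:=\eta\,z^{-1}\zeta\partial_z\ \text{ near }y .
\]
Let $\N\to\cz^{0|2}$ be obtained by modifying with $1+A$ at every $x_i$ and with $1+B$ at $y$. It is a pullback of a super family $\R$ with $l=1$. So $F(\N)=f(C)$ by lemma \ref{jacobian}.

Apply the automorphism $1-A$ on the complement of the points. It removes the modifications at the $x_i$. Since $A$ is regular at $y$, the modification there becomes
\[
(1-A)(1+B)(1+A)=1+B-[A,B]=1+B+\vartheta\eta\,\chi ,
\]
where
\[
\chi:=z^{-1}s\,\partial_z+z^{-1}s'\,\zeta\partial_\zeta .
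\]
Let $\N'$ be the super family over the ring $\cz[t,\eta]/(t^2,t\eta)$, $t$ even, which is modified only at $y$, by $1+B+t\chi$. We have shown that $\N$ is its pullback under $t\mapsto\vartheta\eta$. Hence the coefficient of $t$ in $F(\N')$ vanishes.

This coefficient can be computed at $\eta=0$. There $\N'$ is an even first order deformation, so by (b) it is a pullback of $\M_{g,D}$. Therefore the coefficient is, up to sign, the derivative of $f$ along the class of $z^{-1}s\,\partial_z$ in $H^1(C,TC)=T_C\T_g$.

Regard $(df)_C$ as a quadratic differential $\omega(z)\,dz^2$. By Serre duality that derivative is a non-zero multiple of $s(y)\,\omega(y)$. So $\omega(y)=0$. As $y$ and $C$ were arbitrary, $df=0$.

{\it Step II: $F$ is constant.} Let $v\in V_{g,D}$ lie over $U$. Choose $k,l$ satisfying (\ref{large}) and generic points on the body of $\X_v$. Extend them to sections over a neighbourhood $\Omega$ of $v$ on which they remain generic. We obtain $\R\to\Omega^{|k+l}$. Applying lemma \ref{jacobian} at each point of $\Omega$ shows that $F(\R)$ is the constant $f$.

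By proposition \ref{lifting} (ii), $\R$ is locally complete at $v$. A morphism which preserves the marking of one fiber does so on the nearby fibers. So every marked super family over $U$ is locally a marked pullback of such an $\R$, and $F=f$. $\Box$

\section{Projections} \label{projections}

In this final section we decide for every type whether a super family has a functorial underlying pair.

\begin{defin}
A projection for type $(g,D)$ is a functor $P$ which assigns to every super family of this type a pair over the same base and which is compatible with pullbacks. It comes with a natural isomorphism between $P$ of the split family of a pair and that pair. The type is called projected iff a projection exists.
\end{defin}

In other words, $P$ is a retraction of the super moduli stack onto its body, the stack of pairs.

\begin{theorem}[Projected types] \label{projected}
The type $(g,D)$ is projected iff $g=0$ and $D\in\{-2,-1,3,4\}$.
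\end{theorem}

{\it Proof for $g\geq1$:} Suppose $P$ is a projection. A marking of $\N\to\W$ gives a marking of $P(\N)$. The transition functions of the family of curves of $P(\N)$ are even, so it is defined over the ordinary complex space $(W,(\O_\W)_0)$. By the universal property of $\T_g$ over arbitrary complex spaces \cite{Gr}, it has a classifying morphism $\W\to\T_g$. A coordinate of this morphism is a non-constant invariant, contradicting theorem \ref{invariants}. $\Box$ \\

{\bf From now on let $g=0$.} There is a duality on super families \cite{DRS}, \cite[section 2]{Kn}. It is an involutive functor, compatible with pullbacks, which acts on split families by $L\mapsto T\otimes L^*$. It exchanges the types $(0,D)$ and $(0,2-D)$. So {\bf we may assume $D\geq1$.}

Let $\X$ be the surface given by $(\pz^1,\O(D))$, with coordinates $(z|\zeta)$ on the finite chart and $(w|\zeta')=(z^{-1}|z^{-D}\zeta)$ at infinity. Let $G$ be the automorphism group of this pair. Its Lie algebra is $\g=H^0(\X,\Theta_0)\simeq\mathfrak{gl}_2$, and $H^1(\X,\Theta_0)=0$. Isomorphisms act on functions by pushforward. \\

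{\it Proof for $D=1,2$:} Both $\partial_\zeta$ and $\zeta\partial_z$ are global vector fields. The automorphism $1+\vartheta\partial_\zeta$ is defined over $\cz[\vartheta]$, whose even part is $\cz$. So a projection maps it to the identity of $G$. Its group commutator with $1+\eta\,\zeta\partial_z$ is then also mapped to the identity. But this commutator is $1\pm\vartheta\eta\,\partial_z$, a non-trivial automorphism of the pair, which a projection has to preserve. $\Box$ \\

Now let $D\geq3$. As $\mathfrak{sl}_2$-modules
\[
H^0(\X,\Theta_1)=\{s\,\partial_\zeta\ |\ \deg s\leq D\}\simeq\Sym^D\cz^2,\qquad H^1(\X,\Theta_1)\simeq\Sym^{D-4}\cz^2 .
\]
The second space has the basis $z^{-j}\zeta\partial_z$, $1\leq j\leq D-3$, and is zero for $D=3$.

Let $c=\sum_{j=1}^{D-3}\eta_jz^{-j}$ with odd functions $\eta_j$ on some base. Define $\X_c$ by replacing the structure sheaf at infinity by its image under $1+B$, where $B:=c\,\zeta\partial_z$. By proposition \ref{lifting} (ii) every super family of type $(0,D)$ is locally some $\X_c$.

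The \v{C}ech complex of the two charts shows that $R^1\pi_*\O_{\X_c}$ is free with basis $e_i:=z^{-i}\zeta$, $1\leq i\leq D-1$. We put $e_i:=0$ for all other $i$. Since $(1+B)z^{-i}$ is regular at infinity, in $R^1\pi_*\O_{\X_c}$ we have
\begin{equation} \label{relation}
z^{-i}=i\sum_j\eta_j\,e_{i+j+1}\qquad(i\geq1).
\end{equation}
So every isomorphism $\Phi:\X_c\to\X_{c'}$ has a matrix $\rho(\Phi)$. It is an even point of $GL(E)$, where $E$ is the complex span of the $e_i$.

For $c=0$, $\rho$ embeds $G$ as a closed subgroup of $GL(E)$. The Lie algebra $\g$ consists of tridiagonal matrices and contains $H:={\rm diag}(1,\dots,D-1)$. The trace form is non-degenerate on $\g$. Let $\p\subset{\rm End}\,E$ be the orthogonal complement of $\g$, and $\pr:{\rm End}\,E\to\g$ the $G$-equivariant projection along $\p$. \\

{\it Proof for $D=3,4$:} Here $c=\eta z^{-1}$, with $\eta=0$ if $D=3$. Let $\Phi:\X_c\to\X_{c'}$ be an isomorphism, $c'=\eta'z^{-1}$, and let $\I$ be the ideal $(\eta)$. Then $\I^2=0$.

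Let $\widetilde G$ be the supergroup generated by $G$ and the translations $\zeta\mapsto\zeta+s(z)$, where $s$ has odd coefficients and degree at most $D$. It is the semidirect product of these two groups and has Lie superalgebra $H^0(\X,\Theta)$. We claim that modulo $\I$ we have $\eta'=0$ and $\Phi\in\widetilde G$.

To see this, work modulo $\I$, and suppose the claim holds modulo $\m^k$, as it does for $k=1$. Locally lift the element of $\widetilde G$ and divide $\Phi$ by the lift. Then lemma \ref{extension} (i) gives $\eta'=0$ modulo $\m^{k+1}$, and lemma \ref{extension} (ii) gives $\Phi\in\widetilde G$ modulo $\m^{k+1}$. This proves the claim, and by symmetry $(\eta')=\I$.

Translations act trivially on the classes $e_i$ when $c=0$, by (\ref{relation}). So $\rho(\Phi)$ lies in $G$ modulo $\I$. As $\I^2=0$, there is a unique factorization
\[
\rho(\Phi)=\gamma(\Phi)\,(1+p),\qquad\gamma(\Phi)\in G,\quad p\in(\p\otimes\I)_0 .
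\]
By uniqueness $\gamma$ is compatible with pullbacks. It is multiplicative because $\p$ is $G$-invariant and $\I^2=0$. Moreover $\gamma(\Phi)=\Phi$ if $c=c'=0$ and $\Phi\in G$.

Given a super family, choose local isomorphisms with super families $\X_c$, and glue trivial pairs by $\gamma$ of the transition morphisms. Applying $\gamma$ to morphisms in the same way defines a projection. $\Box$ \\

{\it Proof for $D\geq5$:} Suppose $P$ is a projection. Let $\Lambda:=\cz[\eta,\eta']$ with two odd generators and maximal ideal $\n$, and take
\[
c:=\eta z^{-1}+\eta'z^{3-D}.
\]
The pair $(\pz^1,\O(D))$ is rigid. So we can trivialize $P(\X_c)$, extending the given trivialization over the closed point.

For a finite graded $\Lambda$-module $M$ let $\a(M)$ be the space of even global relative vector fields on $\X_c$ with coefficients in $M$. Each $\chi\in\a(M)$ gives an automorphism $1+\chi$ over the square zero extension $\Lambda\oplus M$. Write $P(1+\chi)=1+P\chi$ and $\rho(1+\chi)=1+\rho\chi$. The difference
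\[
\delta\chi:=P\chi-\pr\,\rho\chi\ \in(\g\otimes M)_0
\]
is additive in $\chi$ and natural in $M$.

{\it Step I: $\delta=0$ for the modules $\cz$, $\theta\Lambda/(\eta)$ and $\theta\Lambda/(\eta')$, where $\theta$ is an odd generator.} For $M=\cz$ we may set $\eta=\eta'=0$. Then $\chi\in\g$ and $P\chi=\chi=\rho\chi$.

For the other two modules we may set one parameter to zero. We are then left with a deformation of $\X$ over $\cz[\eta]$, with some class $\eta\beta$, $\beta\in H^1(\X,\Theta_1)$. We treat all $\beta$ at once.

Let $\eps\in H^0(\X,\Theta_1)$. Since $H^1(\X,\Theta_0)=0$, the field $\theta\eps$ lifts to this deformation, uniquely up to $\theta\eta\,\g$. Every element of $\a(M)$ is such a lift. On $\theta\eta\,\g$ the map $\delta$ vanishes by the first case. So $\delta$ of the lift is $\theta\eta\,\lambda(\eps,\beta)$ with a well defined $\lambda(\eps,\beta)\in\g$.

The map $\lambda$ is linear in $\eps$. It is linear in $\beta$ because the construction can be made on the universal odd first order deformation. The even part of the base ring of these deformations is $\cz$. So their images under $P$, and their modules $R^1\pi_*\O$, are trivialized canonically. Hence $\lambda$ is $G$-equivariant.

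By the Clebsch--Gordan formula, $\Sym^D\cz^2\otimes\Sym^{D-4}\cz^2$ contains only summands $\Sym^r\cz^2$ with $r\geq4$, whereas $\g\simeq\cz\oplus\Sym^2\cz^2$. Therefore $\lambda=0$.

{\it Step II: two global vector fields.} The field $A:=\theta\partial_\zeta$ on the finite chart extends to $\X_c$. Indeed,
\[
(1-B)A(1+B)=A-[B,A]+\tfrac12[B,[B,A]].
\]
Here $[B,A]=\theta c\,\partial_z$, and the last term is a multiple of $\theta\eta\eta'z^{1-D}\zeta\partial_z$. All three terms are regular at infinity on $\X$.

In the coordinates at infinity we have $-B=(\eta'w^{-1}+\eta w^{3-D})\zeta'\partial_w$ and $e_i=w^{i-D}\zeta'$. So the two charts play symmetric roles. Hence $A':=\theta'\partial_{\zeta'}$, with another odd parameter $\theta'$, extends as well. Define
\[
R_ke_i:=i\,e_{i+k},\qquad S_ke_i:=(D-i)\,e_{i-k}.
\]
From $Ae_i=\theta z^{-i}$, relation (\ref{relation}) and the symmetry we obtain
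\[
\rho A=\theta(\eta R_2+\eta'R_{D-2}),\qquad \rho A'=\theta'(\eta'S_2+\eta S_{D-2}).
\]
The matrices $R_2$ and $R_{D-2}$ are orthogonal to all tridiagonal matrices, so $\pr\,\rho A=0$. The even part of $\theta\Lambda$ injects into $\theta\Lambda/(\eta)\oplus\theta\Lambda/(\eta')$, so $\delta A=0$ by step I. Thus $P(1+A)=1$. The group commutator of $1+A$ and $1+A'$ is $1+[A,A']$, and we conclude that
\[
P[A,A']=0 .
\]

{\it Step III: the commutator.} On $\X$ the fields $\theta\partial_\zeta$ and $\theta'z^D\partial_\zeta$ commute. So $[A,A']\in\a(M)$ with $M:=\theta\theta'\n$. Its image in $\a(M/\n M)$ is $\theta\theta'(\eta\eps+\eta'\eps')$ for some $\eps,\eps'\in H^0(\X,\Theta_1)$.

Let $\theta''$ be an odd generator. As in step I, lift $\theta''\eps$ to $\a(\theta''\Lambda/(\eta))$ and $\theta''\eps'$ to $\a(\theta''\Lambda/(\eta'))$. Map these lifts to $\a(M)$ by $\theta''\mapsto\theta\theta'\eta$ resp. $\theta''\mapsto\theta\theta'\eta'$, and subtract them from $[A,A']$. The remainder lies in $\a(\n M)$, and $\n M\simeq\cz$. So step I gives $\delta[A,A']=0$. With step II we get $\pr\,\rho[A,A']=0$.

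On the other hand,
\[
\rho[A,A']=\theta\eta\theta'\eta'\,K,\qquad K:=[R_2,S_2]-[R_{D-2},S_{D-2}].
\]
Since $[H,R_k]=kR_k$,
\[
\tr\big(H[R_k,S_k]\big)=k\,\tr(R_kS_k)=k\sum_{i=1}^{D-1-k}i\,(D-k-i)=k\binom{D-k+1}{3}.
\]
Therefore
\[
\tr(HK)=2\binom{D-1}{3}-(D-2)=\frac{D(D-2)(D-4)}{3}\neq0 .
\]
As $H\in\g$, this contradicts $\pr\,K=0$. So no projection exists, and theorem \ref{projected} is proved. $\Box$

\begin{thebibliography}{99}

\bibitem{Be} Bers, L.: Fiber spaces over Teichm\"uller spaces. Acta Math. 130 (1973), 89--126.

\bibitem{CDN} Corr\^ea, M., Donagi, R., and Noja, S.: Supermoduli spaces are non-projected in every genus $g\geq3$. arXiv:2610.00490.

\bibitem{DRS} Dolgikh, S. N., Rosly, A. A., and Schwarz, A. S.: Supermoduli spaces. Comm. Math. Phys. 135 (1990), 91--100.

\bibitem{DN} Donagi, R. and Noja, S.: Genus 4 supermoduli space is not projected. arXiv:2608.24996.

\bibitem{DW1} Donagi, R. and Witten, E.: Supermoduli space is not projected. Proc. Symp. Pure Math. 90 (2015), 19--71.

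\bibitem{DW2} Donagi, R. and Witten, E.: Super Atiyah classes and obstructions to splitting of supermoduli space. Pure Appl. Math. Q. 9 (2013), 739--788.

\bibitem{FS} Flenner, H. and Sundararaman, D.: Analytic geometry of complex superspaces. Trans. Amer. Math. Soc. 330 (1992), 1--40.

\bibitem{FR} Forster, O. and Ramspott, K. J.: Analytische Modulgarben und Endromisb\"undel. Invent. Math. 2 (1966), 145--170.

\bibitem{Fo} Forstneri\v{c}, F.: The Oka principle for sections of stratified fiber bundles. Pure Appl. Math. Q. 6 (2010), 843--874. arXiv:0705.0591.

\bibitem{Gr} Grothendieck, A.: Techniques de construction en g\'eom\'etrie analytique I--X. S\'eminaire Henri Cartan 13 (1960/61).

\bibitem{Kn} Knevel, R.: Versal families of compact super Riemann surfaces. arXiv:1103.0664.

\bibitem{Ott} Ott, N.: Algebraicity of supermoduli of curves via Artin's criteria. arXiv:2603.16254.

\bibitem{OV} Ott, N. and Voronov, A. A.: The supermoduli space of genus zero SUSY curves with Ramond punctures. arXiv:1910.05655.

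\bibitem{Va} Vaintrob, A. Yu.: Deformation of complex superspaces and coherent sheaves on them. J. Soviet Math. 51 (1990), 2140--2188.

\end{thebibliography}

\end{document}
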